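\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\mathsf w}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\title{Asymptotics of the expected Betti numbers of\\ random real algebraic submanifolds in all codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
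Let $X$ be a real projective manifold of dimension $n$, $L$ a real ample line bundle and $E$ a real vector bundle of rank $k$ over $X$. Gayet and Welschinger showed that the expected Betti numbers of the real zero set of a random section of $E\otimes L^d$ have order $\sqrt d^{\,n}$, with upper and lower constants which are far apart. We find the true constant, up to a factor tending to one as the dimension $m=n-k$ of the zero set grows. The result is uniform over all codimensions $k\geq 1$ and holds in all homological degrees outside a window of polylogarithmic width around $m/2$. The constant is a Gaussian integral over a symmetric matrix of size $m+1$ and a cubic form. It contains a factor $n/(n+2k)$ which neither the Morse inequalities nor the Euler characteristic detect.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a real projective manifold $X$ of complex dimension $n$ with non-empty real locus $\R X$. Let $(L,h_L)$ be a real holomorphic Hermitian line bundle of positive curvature over $X$, and $(E,h_E)$ a real holomorphic Hermitian vector bundle of rank $k$, with $1\leq k<n$. The $L^2$ product turns the space of real holomorphic sections of $E\otimes L^d$ into a Gaussian probability space. For large $d$, almost every section $\sigma$ vanishes transversally along a submanifold $\R C_\sigma\subset \R X$ of dimension
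\[ m=n-k. \]
We fix an arbitrary field of coefficients and write $\E(b_i)$ for the mean of the $i$-th Betti number of $\R C_\sigma$.

Let $\mu_\R$ be the probability measure on real symmetric matrices with density proportional to $e^{-\tr A^2/2}$. Let $Sym_\R(p,q)$ be the set of matrices of size $p+q$ with $p$ negative and $q$ positive eigenvalues, and $e_\R(p,q)=\int_{Sym_\R(p,q)}|\det A|\,d\mu_\R(A)$. Gayet and Welschinger \cite{GW} proved that, as $d\to\infty$, the limit points of $\E(b_i)/(\sqrt d^{\,n}\Vol_{h_L}(\R X))$ lie between $\exp(-e^{84+6n})$ and
\begin{equation}\label{GWbound}
\bar\beta_i(n,k)=\binom{n-1}{k-1}\frac{e_\R(i,m-i)}{\Vol_{FS}(\R P^k)},
\qquad\text{where } \Vol_{FS}(\R P^k)=\frac{\sqrt\pi}{\Gamma(\frac{k+1}2)}.
\end{equation}
Volumes are normalized as in \cite{GW}. Our aim is to replace these two bounds by an asymptotic equality.

\subsection{The asymptotic formula}

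Let $V_+(A)$ and $V_-(A)$ be the sums of the positive and of the negative eigenspaces of $A$. Let $\mathcal K$ be the Kostlan cubic form on $\R^{p+q}$, that is, the centered Gaussian form with $\E\,\mathcal K(x)\mathcal K(x')=\langle x,x'\rangle^3$. We set
\[
f_\R(p,q)=\int_{Sym_\R(p,q)}|\det A|\ \E\Big[\min_{w\in V_+(A),\,|w|=1}\frac{\langle Aw,w\rangle^3}{\mathcal K(w)^2}\Big]d\mu_\R(A).
\]

\begin{Theorem}\label{main}
For $1\leq k<n$ and $0\leq i\leq m=n-k$, there is a constant $\beta_i(n,k)=\beta_{m-i}(n,k)$, independent of $X$, $(L,h_L)$ and $(E,h_E)$, such that
\[ \lim_{d\to\infty}\frac{\E(b_i)}{\sqrt d^{\,n}}=\beta_i(n,k)\Vol_{h_L}(\R X). \]
As $m\to\infty$,
\[
\beta_i(n,k)=(1+o(1))\ \frac49\ \frac n{n+2k}\binom{n-1}{k-1}\frac{f_\R(i,m+1-i)}{\Vol_{FS}(\R P^k)},
\]
uniformly over all $k\geq1$, all $0\leq i\leq \frac m2-(\log m)^{200}$ and all fields of coefficients.
\end{Theorem}

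No relation between $k$ and $m$ is assumed. The exponent $200$ has not been optimized.

\begin{Corollary}\label{coro}
There are absolute constants $c,C>0$ such that, for large $m$, in the range of Theorem \ref{main} and with $j=m/2-i$,
\[
c\,m^{-9/2}\leq\frac{f_\R(i,m+1-i)}{e_\R(i,m+1-i)}\leq(\log m)^Cj^{-3}m^{-3/2}.
\]
Uniformly in this range, $\beta_i(n,k)/\bar\beta_i(n,k)$ tends to zero faster than any power of $m$, and
\[
\frac{\beta_i(n,k)}{\bar\beta_i(n,k)}\sim\frac n{n+2k}\ \frac{\beta_i(m+1,1)}{\bar\beta_i(m+1,1)}.
\]
\end{Corollary}

Thus for $i\leq(\frac12-\epsilon)m$, the correct constant is obtained from (\ref{GWbound}) by adding one positive eigenvalue and multiplying by $m^{-9/2+o(1)}$. For fixed $m$, the bound (\ref{GWbound}) and the expected Euler characteristic depend on $k$ only through $\binom{n-1}{k-1}/\Vol_{FS}(\R P^k)$. The Betti numbers have the further factor $n/(n+2k)\in(\frac13,1)$. It comes from the curvature of the manifold defined by the $k-1$ equations which stay transverse when $\R C_\sigma$ becomes singular.

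\subsection{Lower estimates in all degrees}

We have not obtained an asymptotic formula in the window $|i-m/2|<(\log m)^{200}$. The following weaker estimate holds in every degree.

\begin{Theorem}\label{lower}
There is an absolute constant $C$ such that, for $m$ large enough, all $k\geq1$ and all $0\leq i\leq m$,
\[
\beta_i(n,k)\geq m^{-C}\,\frac{e_\R(i,m-i)}{\Gamma(\frac{m+1}2)\,\mu_\R(Sym_\R(i,m-i))}\ \bar\beta_i(n,k).
\]
Moreover, $\sum_i\beta_i(n,k)\geq m^{-C}\sum_i\bar\beta_i(n,k)$.
\end{Theorem}

\subsection{Some related results}

The bounds of \cite{GW} extend those of \cite{GWup,GWlow} for hypersurfaces. Lerario and Stecconi \cite{LS} proved a square root law for singular loci of Kostlan maps. The expected Euler characteristic was computed by B\"urgisser \cite{Bu} and Letendre \cite{Le}. For even $m$, it already implies the last assertion of Theorem \ref{lower}.

Nazarov and Sodin \cite{NS} proved a limit law for the number of components of random hypersurfaces. Wigman \cite{Wi} treated the Betti numbers of the components contained in small balls, and Lin \cite{Lin} extended such laws to higher codimension. The constants in these works are not explicit. Explicit asymptotics are known in other regimes: see Gayet \cite{Ga} for high level sets, and Lerario and Lundberg \cite{LL} for intersections of quadrics.

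We borrow several ideas. The existence of the limit follows from a standard almost additivity argument, of the kind used for random complexes in \cite{YSA}. Viewing the weight $|\det|$ as an extra eigenvalue goes back to \cite{Fy,ABC}. Our estimate of small singular values follows the method of Szarek \cite{Sz}, and we use the local law of Bourgade, Mody and Pain \cite{BMP}. The ratio minimized in $f_\R$ serves as an energy barrier in the physics of glasses \cite{GL}.

\medskip
Section \ref{flat} reduces the problem to a Gaussian map $F:\R^n\to\R^k$ and to counting certain critical points of $|F|$. Section \ref{matrices} shows that a random matrix of unbalanced signature has a spectral gap on one side of zero and many small eigenvalues on the other. Section \ref{local} describes $F$ near a critical point, with constants independent of $k$, and builds cycles there. The theorems are proved in Section \ref{proofs}.

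\section{Reduction to a count of critical points}\label{flat}

\subsection{The Bargmann--Fock map}

Let $P=(P_1,\dots,P_k)$, where $P_a(x)=\sum_{\alpha\in\mathbb N^n}\xi_{a,\alpha}x^\alpha/\sqrt{\alpha!}$ has independent standard Gaussian coefficients. The components of $F=e^{-|x|^2/2}P$ are independent stationary fields with covariance $e^{-|x-x'|^2/2}$. Set $Z=F^{-1}(0)$. All jets of $F$ are non-degenerate, so the transversality and Morse conditions used below hold almost surely.

\begin{Proposition}\label{limit}
For every parallelepiped $Q\subset\R^n$, the limit
\[ \beta_i(n,k)=\pi^{n/2}\lim_{R\to\infty}\E\, b_i(Z\cap RQ)/\Vol(RQ) \]
exists, does not depend on $Q$, and satisfies the first assertion of Theorem \ref{main}.
\end{Proposition}

\begin{proof}
The total Betti number of the intersection of $Z$ with a convex polytope is at most the number of critical points of a generic linear function on the intersections of $Z$ with the faces. By the Kac--Rice formula, applied with a Lagrange multiplier in $S^{k-1}$, the mean of this number is at most $C_n$ times the sum of the volumes of the faces of all dimensions. When $Z$ is cut along a grid, the Mayer--Vietoris sequence shows that $b_i$ is additive over the $n$-dimensional cells, up to $C_n$ times the sum of the total Betti numbers of the pieces in the lower dimensional cells.

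Cut $R'Q'$ by the grid of translates of $RQ$. As $R'\to\infty$, all limit points of $\E\, b_i(Z\cap R'Q')/\Vol(R'Q')$ lie within $O(1/R)$ of $\E\, b_i(Z\cap RQ)/\Vol(RQ)$. So the limit exists, is independent of $Q$, and is reached at rate $O(1/R)$, locally uniformly in $Q$. Lefschetz duality gives $\beta_i=\beta_{m-i}$.

Now subdivide a smooth triangulation of $\R X$ into finitely many curved cubes, and cut each of them into $\lfloor\sqrt d/R\rfloor^n$ small cubes. Around any point of $\R X$, rescale the random section by $(\pi d)^{-1/2}$ and normalize it. By the near-diagonal asymptotics of the Bergman kernel \cite{DLM}, its covariance converges to that of $F$ in $C^\infty_{loc}$, uniformly in the point. Hence the Betti numbers and the above numbers of critical points converge in law on the small cubes and on their faces. The numbers of critical points also converge in mean, by the Kac--Rice formula. They are therefore uniformly integrable, and so are the Betti numbers. Summing over the small cubes, all limit points of $\E(b_i)/\sqrt d^{\,n}$ lie within $O(1/R)$ of $\beta_i(n,k)\Vol_{h_L}(\R X)$. Let $R\to\infty$.
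\end{proof}

\subsection{Essential and inessential critical points}

Set $h=-|F|$ and $q=i+k-1$. For a cube $Q$, the Thom isomorphism identifies $H_i(Z\cap Q)$ with $\tilde H_q(Q\setminus Z)$. The next definition applies to $h$ and to its restrictions to hyperplanes. All the sets in it are required to lie within distance one of $c$.

\begin{Definition}\label{ess}
Let $c\notin Z$ be a critical point of $h$ of index $q$. A \emph{descending cycle} at $c$ is a topological $q$-sphere $\gamma$ through $c$, smooth near $c$, such that the Hessian of $h$ is negative definite on $T_c\gamma$ and $h<h(c)$ on $\gamma\setminus\{c\}$.

The point $c$ is \emph{inessential} if it has a descending cycle which bounds a chain avoiding $Z$.

The point $c$ is \emph{essential} if it has a descending cycle $\gamma$, and there is a cooriented submanifold $\gamma^*$ of codimension $q$, closed in the complement of $Z$ and meeting $\gamma$ transversally at $c$, with $h>h(c)$ on $\gamma^*\setminus\{c\}$.
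\end{Definition}

We shall only use these two properties through explicit measurable sufficient conditions.

We count critical points in $\R^n$ and in hyperplanes. So let $N\in\{m,m+1\}$, and work in dimension $n'=N+k-1\in\{n-1,n\}$. Set $r^2=(m+1)/n$ and consider a critical point where $|F|=r^2u$. Move it to the origin, rotate the target and rescale:
\[ \mathsf P(y)=r^{-2}P(ry),\qquad \mathsf F(y)=e^{-r^2|y|^2/2}\,\mathsf P(y). \]
The conditioned map is
\[
\mathsf P_1(y)=-u+\tfrac12\langle Wy,y\rangle+O(|y|^3),\qquad G(y):=(\mathsf P_2,\dots,\mathsf P_k)(y)=r^{-1}Jy+O(|y|^2).
\]
Here $W$ has density proportional to $e^{-\tr W^2/4}$, $J$ is a standard Gaussian $(k-1)\times n'$ matrix, and the other Taylor coefficients keep their law. After further rotations, we write $y=(x,z)\in\R^N\times\R^{k-1}$ and $r^{-1}Jy=\Sigma z$, with $\Sigma=\mathrm{diag}(\sigma_1\leq\dots\leq\sigma_{k-1})$. The Hessian of $h$ is
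\[ \cH=W+r^2u-u^{-1}(0\oplus\Sigma^2). \]
For an event $\mathcal A$ concerning the conditioned map, set
\[
\nu^N_u(\mathcal A)=\frac{\E\big[u^{k-1}|\det\cH|;\ \ind\cH=q,\ \mathcal A\big]}{\E\det\Sigma^2},
\]
where $\ind$ is the number of negative eigenvalues.

\begin{Proposition}\label{count}
Let $\alpha=2^{-m/2}\binom{n-1}{k-1}/\Vol_{FS}(\R P^k)$. For every $u_0>0$,
\begin{align}
\beta_i(n,k)&\leq\alpha\,\nu^m_{u_0}(\text{not inessential})+\alpha\int_0^{u_0}\nu^{m+1}_u(\text{not inessential})\,du,\label{up}\\
\beta_i(n,k)&\geq\alpha\,e^{-u_0^2/2}\int_0^{u_0}\nu^{m+1}_u(\text{essential})\,du.\label{down}
\end{align}
\end{Proposition}

\begin{proof}
Let $Q$ be a cube of side $R$, in general position with respect to the first coordinate $x_1$. We build $Q\setminus Z$ in two stages. First filter $\Omega=Q\cap\{h\leq-r^2u_0\}$ by $x_1$. Then filter the rest by $h$. The critical points on $\partial Q$ or within distance one of it have mean number $O(R^{n-1})$, and we disregard them. In the first stage, a $q$-cell is attached at each point of $\{h=-r^2u_0\}$ where $\partial_1h<0$ and where the restriction of $h$ to $\{x_1=\text{const}\}$ has a critical point of index $q$. In the second stage, a $q$-cell is attached at each critical point of $h$ of index $q$.

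The image in $\tilde H_q(Q\setminus Z)$ of the homology of the filtered space grows only at these points, and by at most one dimension each time. A descending cycle generates the relative homology of the corresponding cell. In the first stage, this is seen by pushing the cycle along $-(h(c)-h)\partial_1$ for a short time. So the image does not grow at an inessential point. This gives an upper bound for $b_i(Z\cap Q)$.

If $c\neq c'$ are essential, $\gamma_c$ can meet $\gamma^*_{c'}$ only when $h(c)>h(c')$. The intersection matrix is thus triangular with diagonal entries $\pm1$, so the classes $[\gamma_c]$ are linearly independent. This gives a lower bound.

It remains to apply the Kac--Rice formula to the Gaussian field $\langle\lambda,F(x)\rangle$ on $S^{k-1}\times\R^{n'}$. Since $\E\det JJ^T=n'!/N!$, the critical points of index $q$ with property $\mathcal A$ have density
\[ \Vol(S^{k-1})(2\pi)^{-(n'+k)/2}\,\frac{n'!}{N!}\,e^{-r^4u^2/2}\,\nu_u^N(\mathcal A) \]
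per unit volume and per unit of $|F|$. In the second stage, this is integrated against $d|F|=r^2du$. In the first stage, it is multiplied by $\E(\partial_1h)_-=(2\pi)^{-1/2}$, because $\partial_1F$ is independent of the restriction of $F$ to the hyperplane. In both cases the resulting constant is
\[ \Vol(S^{k-1})(2\pi)^{-(n+k)/2}(n-1)!/m!=\pi^{-n/2}\alpha, \]
by the duplication formula for $\Gamma$.
\end{proof}

From now on $m$ is large and $\La=\log m$. The letters $c,C$ denote positive absolute constants. A quantity is \emph{negligible} if it is $O(m^{-A})$ for every $A$. All estimates are uniform in $k$, $i$ and $u$.

\section{Random symmetric matrices of unbalanced signature}\label{matrices}

\subsection{Statement of the results}

Let $W_N$ be a symmetric matrix of size $N$ with density proportional to $e^{-\tr W^2/4}$, and eigenvalues $\lambda_1\leq\dots\leq\lambda_N$. Set
\[
\Pi_N(i)=\PP(\ind W_N\leq i),\qquad e_N(i)=\E[|\det W_N|;\ \ind W_N=i]=2^{N/2}e_\R(i,N-i).
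\]
Let $\QQ_{N,i}$ be the law of $W_N$ conditioned on $\ind W_N\leq i$. Let $\PP_{N,i}$ be the law of density $|\det|\,\mathbf 1_{\ind=i}/e_N(i)$ with respect to that of $W_N$. A matrix with this last law is denoted by $H$, and its positive eigenvalues by $\mu_1\leq\mu_2\leq\cdots$.

\begin{Lemma}\label{global}
For every $0\leq i\leq N$ the following hold.
\begin{enumerate}
\item $\Pi_N(i+1)\leq e^{CN}\Pi_N(i)$ and $\Pi_N(i)\leq e^{CN}\Pi_{N+1}(i)$. In particular $\Pi_N(i)\geq e^{-CN^2}$.
\item For $R\geq C$, the operator norm exceeds $R\sqrt N$ with probability at most $e^{-cR^2N}$, under both $\PP_{N,i}$ and $\QQ_{N,i}$.
\item Under $\PP_{N,i}$, $\E\tr|H|^{-1}\leq CN^{3/2}$.
\end{enumerate}
\end{Lemma}

When $j=m/2-i\geq\La^{200}$, we set
\begin{equation}\label{param}
g=j^{0.9}m^{-1/2},\qquad t=j^{0.1}m^{-1/2},\qquad s=\lfloor j^{1/2}\rfloor,\qquad D=\min(j\La^2,m).
\end{equation}
We call a matrix \emph{typical} if it has no eigenvalue in $[-g,0]$, has at least $s$ eigenvalues in $(0,t]$, and satisfies $\sum_a(1+|\lambda_a|/g)^{-1}\leq j\La^3$.

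\begin{Proposition}\label{rmt}
Assume that $j\geq\La^{200}$ and $N\in\{m,m+1\}$.
\begin{enumerate}
\item $e_N(i)\,\PP_{N,i}(H\text{ is not typical})/e_{m+1}(i)$ is negligible.
\item Outside an event of negligible $\PP_{m+1,i}$-probability, $H$ has at most $j^{0.96}$ eigenvalues in $(0,g]$, and $\mu_3\leq\La^7/(j\sqrt m)$.
\item $e_m(i)\leq e^{CD}e_{m+1}(i)$ and $N^{N/2}\Pi_N(i)\leq e^{Cm}e_{m+1}(i)$.
\item $e_{m+1}(i)/e_m(i)$ is negligible.
\end{enumerate}
\end{Proposition}

\subsection{Proof of Lemma \ref{global}}

Let $\wt(x)=e^{-x^2/4}$. The ordered eigenvalues have density proportional to $\prod_{a<b}|\lambda_a-\lambda_b|\prod_a\wt(\lambda_a)$. By Mehta's integral, the normalizing constants in sizes $N+1$ and $N$ have ratio
\[ c_N=2^{N/2+1}\Gamma(\tfrac{N+1}2)\asymp(N/e)^{N/2}. \]
Given the others, an eigenvalue has density proportional to $|\chi|\wt$, where $\chi$ is the monic polynomial whose roots are the other eigenvalues. Suppose that $\int_I|\chi|\wt\leq b\int_{I'}|\chi|\wt$ throughout a set of spectra having an eigenvalue in $I$. Then the probability of this set is at most $Nb$ times that of the set obtained by moving this eigenvalue into $I'$. We say that the move \emph{costs} $Nb$.

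By Chebyshev's inequality, every polynomial $\chi$ of degree at most $N$ satisfies
\[ |\chi(x)|\leq C^N(1+|x|/\sqrt N)^N\int_{I'}|\chi|\wt\qquad\text{for }I'=[0,\sqrt N]\text{ and for }I'=[-\sqrt N,0]. \]
So making one eigenvalue positive costs $e^{CN}$. Together with the interlacing inequality $\Pi_N(i)\leq\Pi_{N+1}(i+1)$, this proves 1. Moving an eigenvalue of modulus larger than $R\sqrt N$ into the interval $I'$ of the same sign costs $e^{-cR^2N}$. This proves 2, where for $\PP_{N,i}$ we use the polynomial $x\chi(x)$.

The density of $\PP_{N,i}$ vanishes when an eigenvalue does. Integration by parts along the simultaneous translation of the positive eigenvalues therefore gives
\[
\E\Big[\sum_{\lambda_a>0}\frac1{\lambda_a}+\sum_{\lambda_a>0>\lambda_b}\frac1{\lambda_a-\lambda_b}\Big]=\frac12\E\sum_{\lambda_a>0}\lambda_a\leq CN^{3/2}.
\]
The negative eigenvalues are treated in the same way, which proves 3. \qed

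\subsection{Rigid spectra}

In this paragraph $j\geq\La^{200}$ and $N\in\{m+1,m+2\}$. Let $\mathsf s_N$ be the Stieltjes transform of the empirical spectral measure of $W_N/\sqrt N$, and $\mathsf s$ that of the semicircle law. By \cite[Theorem 1.1 and Remark 1.3]{BMP}, there is $y_0>0$ such that
\[
\|(\mathsf s_N-\mathsf s)(x+\mathrm iy)\|_{L^p}\leq C\sqrt p/(Ny)\qquad\text{for }|x|\leq2,\quad 0<y\leq y_0,\quad p\geq1.
\]
Let $\mathcal D(x)$ be the number of eigenvalues below $x\sqrt N$, minus its semicircle approximation. Then
\[ \pi\mathcal D(x)=-N\int_0^\infty\mathrm{Re}\,(\mathsf s_N-\mathsf s)(x+\mathrm iy)\,dy. \]
The range $y\leq1/N$ contributes at most $C(1+|\mathsf s_N(x+\mathrm i/N)|)$, because $|\arctan(1/v)-v/(1+v^2)|\leq C/(1+v^2)$. The range $y\geq y_0$ gives a smooth linear statistic, which has bounded mean \cite{Jo} and sub-Gaussian tails by Gaussian concentration. Hence $\|\mathcal D(x)\|_{L^p}\leq C\La\sqrt p$. A union bound over the quantiles of the semicircle law gives
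\begin{equation}\label{rig}
\PP(\sup|\mathcal D|\geq v)\leq CNe^{-cv^2/\La^2}.
\end{equation}

Let $i'\in\{i-1,i\}$ be non-negative. The median of $\lambda_{i'+1}$ is at least $-Cj/\sqrt m$. This follows from (\ref{rig}) if $j\leq m/4$, and from the bound on the norm otherwise. The translation of $W_N$ by the scalar $Cj/\sqrt m$ has Cameron--Martin norm $O(j)$. Using (\ref{rig}) for the upper bound, we get
\[ e^{-Cj^2}\leq\Pi_N(i')\leq e^{-cj^2/\La^2}. \]
Call a spectrum \emph{rigid} if $\sup|\mathcal D|\leq2D$. Non-rigid spectra have probability at most $e^{-cj^2\La^2}$, and there are none if $D=m$. This is negligible compared with $\Pi_N(i')$.

The ordered eigenvalues have a log-concave density, so $x\mapsto\log\PP(\lambda_{i'+1}>x)$ is concave by Pr\'ekopa's theorem. Let $-\kappa$ be its derivative at zero. Comparison with the median gives a lower bound for $\kappa$. Differentiating the effect of a scalar translation gives $\kappa=\frac12\E_{\QQ_{N,i'}}\tr W_N$, hence an upper bound. The density of $\lambda_{i'+1}$ at zero is $e_{N-1}(i')/c_{N-1}$. Thus
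\begin{equation}\label{kappa}
cj\sqrt m/\La^2\leq\kappa\leq Cm^{3/2},\qquad e_{N-1}(i')=c_{N-1}\,\kappa\,\Pi_N(i'),
\end{equation}
\begin{equation}\label{wall}
\PP(\lambda_{i'+1}>x)\leq e^{-\kappa x}\,\Pi_N(i')\qquad(x\geq0).
\end{equation}

\begin{Lemma}\label{remez}
Let $\chi$ be a polynomial with real roots, obtained from a rigid spectrum by removing or moving at most $j$ points. Let $\rho=D/\sqrt m$ and fix $R\geq1$. For $x_0\in\R$ and $z\in\mathbb C$ of modulus at most $R\rho$,
\[
|\chi\wt|(z)\leq m^{C}\exp\Big(C\sqrt{D\sqrt m\,|z-x_0|}\Big)\int_{x_0}^\infty|\chi|\wt,
\]
where $C$ depends only on $R$.
\end{Lemma}

\begin{proof}
Write $\chi\wt=\chi_0e^\psi$, where $\chi_0$ collects the $O(D)$ roots in $[-8R\rho,8R\rho]$. Summation by parts and the symmetry of the semicircle law give $|\psi'|\leq C\sqrt m$ on the disc of radius $4R\rho$. So $|\psi-\psi(0)|\leq CD$ there. On the disc of radius $2R\rho$, the Taylor polynomial of $e^\psi$ of degree $C'D$ thus has the same modulus as $e^\psi$ up to a factor two. We may therefore replace $\chi\wt$ by a polynomial of degree $O(D)$. The inequalities of Bernstein--Walsh and Nikolskii on $[x_0,x_0+\rho]$ conclude the proof.
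\end{proof}

\begin{Lemma}\label{ratio}
We have $\Pi_{m+1}(i)\leq e^{CD}\,\Pi_{m+2}(i)$ and $\Pi_{m+1}(i-1)\leq e^{-cj/\La^2}\,\Pi_{m+2}(i)$.
\end{Lemma}

\begin{proof}
If $D\geq cm$, the first inequality follows from Lemma \ref{global}. Otherwise every rigid spectrum has an eigenvalue in $[-C\rho,0)$, and making it positive costs $e^{CD}$ by Lemma \ref{remez}. Hence $\Pi_{m+1}(i)\leq\Pi_{m+2}(i+1)\leq e^{CD}\Pi_{m+2}(i)$.

For the second inequality, assume $i\geq1$ and take $N=m+1$. Under $\QQ_{N,i-1}$, the trace has mean $2\kappa$ and, by the Brascamp--Lieb inequality, variance at most $2N$. So with probability at least $1/2$, $\tr W_N\geq\kappa$ and $\|W_N\|\leq C\sqrt N$. On this event, consider
\[ \Phi(z)=e^{-Nz^2/2}\prod_a\big(1-z\lambda_a/\sqrt N+z^2\big). \]
It has no zero in a disc of fixed radius around the origin, $\Phi(0)=1$, and $|\Phi'(0)|\geq\kappa/\sqrt N$. The Borel--Carath\'eodory inequality for $\log\Phi$ and the maximum principle give $\max_{|z|=1}|\Phi|\geq e^{cj/\La^2}$. If $\chi$ is the characteristic polynomial of $W_N$, then
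\[ |\Phi(e^{\mathrm i\theta})|=(e/N)^{N/2}|\chi\wt|(2\sqrt N\cos\theta). \]
On $[-2\sqrt N,2\sqrt N]$, replace $\wt$ by a Taylor polynomial of degree $CN$ and apply Nikolskii's inequality. This yields $\int_\R|\chi|\wt\geq m^{-C}e^{cj/\La^2}c_N$. Finally,
\[ \Pi_{N+1}(i)\geq\frac1{(N+1)c_N}\,\E\Big[\int_\R|\chi|\wt;\ \ind W_N\leq i-1\Big].\qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{rmt}}

Assertion 3 follows from (\ref{kappa}) and Lemmas \ref{global} and \ref{ratio}.

Let $N\in\{m,m+1\}$. We estimate three events for $W_{N+1}$, each intersected with the event that the spectrum is rigid and $\lambda_{i+1}\geq0$.

(a) \emph{$i\geq1$ and $\lambda_i\geq-g$.} Making $\lambda_i$ positive costs $\exp(C\La j^{0.95})$ by Lemma \ref{remez}. Since $\Pi_{N+1}(i-1)\leq\Pi_{m+1}(i-1)$, Lemma \ref{ratio} bounds the probability by $e^{-cj/\La^2}\Pi_{m+2}(i)$.

(b) \emph{At most $s'\leq j$ eigenvalues lie in $[0,\theta/(j\sqrt m)]$, where $1\leq\theta\leq j^{1.1}$.} Move them one by one to the right of this interval and use (\ref{wall}). The probability is at most
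\[ \exp\big(Cs'\La\sqrt\theta-c\theta/\La^2\big)\,\Pi_{N+1}(i). \]
For $(s',\theta)=(s,j^{1.1})$, this is negligible compared with $\Pi_{m+2}(i)$, by Lemma \ref{ratio}. The same holds for $(s',\theta)=(3,\La^7)$ when $N=m+1$.

(c) \emph{More than $j^{0.96}$ eigenvalues lie in $[0,2g]$.} Remove one of them. The remaining polynomial satisfies
\[ \max_{[0,2g]}|\chi|\leq9^{1-j^{0.96}}\max_{|z|=20g}|\chi|. \]
By Lemma \ref{remez} and $g^2\leq j^{0.8}$, moving the removed eigenvalue into $[0,\infty)$ costs $e^{-cj^{0.96}}$. So the probability is negligible compared with $\Pi_{N+1}(i)$.

Moreover, a rigid spectrum satisfies $\sum_a(1+|\lambda_a|/g)^{-1}\leq CD+Cg\sqrt m\,\La\leq Cj\La^2$.

To pass to $\PP_{N,i}$, add the eigenvalue $0$ to the spectrum of $H$ and translate everything by $x\in[0,m^{-3/2}]$. This produces a spectrum of size $N+1$ with $\lambda_{i+1}=x$. Its density is that of $e_N(i)\PP_{N,i}$ multiplied by
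\[ c_N^{-1}\exp\big(-x\tr H/2-(N+1)x^2/4\big). \]
This factor is at least $m^{-C}/c_N$ when $\|H\|\leq\La\sqrt m$. The event $\|H\|>\La\sqrt m$ is harmless by Lemma \ref{global} and assertion 3. Since $e_{m+1}(i)\geq c_{m+1}\Pi_{m+2}(i)$, assertions 1 and 2 follow from (a), (b) and (c).

Finally, under $\QQ_{m+1,i}$, outside a negligible event, $W_{m+1}$ has index exactly $i$ and is typical. The inverses of its first $s$ positive eigenvalues are then at least $1/t$, with $s/t\sim j^{0.4}\sqrt m$. The inverses of its negative eigenvalues have moduli summing to at most $2\La^3j^{0.1}\sqrt m$. Border $W_{m+1}$ by an independent Gaussian column $(b,b_0)$ to obtain $W_{m+2}$. The Schur complement $b_0-\langle W_{m+1}^{-1}b,b\rangle$ is then negative outside a negligible event. So $\Pi_{m+2}(i)/\Pi_{m+1}(i)$ is negligible, and assertion 4 follows from (\ref{kappa}). \qed

\section{The random map near a critical point}\label{local}

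Throughout this section, $N\in\{m,m+1\}$, $0\leq i\leq m$ and $0<u\leq\La^{-10}m^{-3/2}$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\subsection{The Kac--Rice measure}

Write $W=\begin{pmatrix}W_0&B\\B^T&W_1\end{pmatrix}$ in the decomposition $\R^N\times\R^{k-1}$, and set
\[
Y=\Sigma^{-1}B^T,\quad\Theta=u\Sigma^{-1}(W_1+r^2u)\Sigma^{-1},\quad S=r^2u+uY^T(1-\Theta)^{-1}Y,\quad H=W_0+S.
\]
The lower right block of $\cH$ is $-u^{-1}\Sigma(1-\Theta)\Sigma$, and $H$ is its Schur complement. Let $\cR$ be the event that $\|H\|\leq\La\sqrt m$ and
\begin{gather}
\sigma_a\geq\frac{N+a}{\La\sqrt N}\quad\text{for all }a,\label{R1}\\
\|\Theta\|_2+|\tr\Theta|\leq m^{-1/2},\qquad\|Y\|_2^2\leq\La^4N.\label{R2}
\end{gather}
Let $\PP^*$ be the law under which the following are independent:
\begin{itemize}
\item $H$, which has law $\PP_{N,i}$;
\item $r\Sigma$, which consists of the singular values of a standard Gaussian $(k-1)\times(n'+2)$ matrix;
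\item the Taylor coefficients of order at least two other than $W_0$, which keep their Gaussian law.
\end{itemize}
Under $\PP^*$ we define $W_0=H-S$.

\begin{Proposition}\label{palm}
On $\cR$, the density of $\nu^N_u$ with respect to $e_N(i)\PP^*$ is $1+o(1)$. Moreover,
\[ \PP^*(\cR^c)\leq\La^{-cm},\qquad\nu_u^N(\cR^c)\leq\La^{-cm}\big(e_N(i)+N^{N/2}\Pi_N(i)\big). \]
\end{Proposition}

\begin{proof}
Under (\ref{R2}) we have $S\geq0$, $\tr S\leq C\La^{-6}m^{-1/2}$, $\ind\cH=\ind H+k-1$ and
\[ u^{k-1}|\det\cH|=\det\Sigma^2\,\det(1-\Theta)\,|\det H|,\qquad\det(1-\Theta)=1+o(1). \]
The weight $\det\Sigma^2$ changes $n'$ into $n'+2$ in the law of the singular values. The change of variable from $W_0$ to $H$ contributes the factor $\exp(\frac12\tr HS-\frac14\tr S^2)$. It is $1+o(1)$ on $\cR$, and at most $e^{\|H\|/\sqrt m}$ in general. This proves the first assertion. With Lemma \ref{global}, it also handles the case where only the bound on $\|H\|$ fails.

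For the other cases, let $p$ be the largest index violating (\ref{R1}), with $p=0$ if there is none, and let $M=N+p$. We condition on $\Sigma$ in the first two steps.

\emph{The determinant.} Let $\Delta=\sqrt M+u^{-1}(0\oplus\Sigma^2)$. Since $\sum_{a>p}\sigma_a^{-2}\leq\La^2N/M$, we have $\tr\Delta^{-1}\leq2\sqrt M$ and
\begin{equation}\label{detD}
u^{k-1}\det\Delta\leq e^{CM}N^{N/2}(M^2/N)^p\prod_{a>p}\sigma_a^2.
\end{equation}
Write $|\det\cH|=\det\Delta\,|\det(1-\Xi)|$, with $\Xi=\Delta^{-1/2}(W+r^2u+\sqrt M)\Delta^{-1/2}$. We have $|\det(1-\Xi)|\leq\exp(-\tr\Xi+\frac12\|\Xi\|_2^2)$. The mean of $\Xi$ is positive semidefinite, with squared Hilbert--Schmidt norm $O(M)$. Its entries are independent up to symmetry, with variances at most $2/M$ which sum to $O(M)$, and $\tr\Xi$ has bounded variance. Hence
\begin{equation}\label{holder}
\|\det(1-\Xi)\|_{L^{M/16}}\leq e^{CM}.
\end{equation}

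\emph{The index.} Delete from $\cH$ the rows and columns of $z_1,\dots,z_p$, and define $Y,\Theta,S$ for the remaining matrix. The remaining singular values satisfy
\begin{equation}\label{sig}
\tr\Sigma^{-2}\leq\La^2,\qquad\|\Sigma^{-2}\|\leq\La^2/N.
\end{equation}
By Gaussian concentration, (\ref{R2}) then fails with probability at most $e^{-c\La^2N^2}$. By (\ref{detD}), (\ref{holder}) and $\Pi_N(i)\geq e^{-CN^2}$, this settles the case $p=0$.

Let $p\geq1$. If (\ref{R2}) holds and $\ind\cH=q$, interlacing gives $\ind(W_0+S)\leq i+p$. Here $S$ is independent of $W_0$ and $\|S\|_2\leq1$. By H\"older's inequality, this has probability at most $e^{CN}\Pi_N(i+p)^{1-1/N}$. Lemma \ref{global} gives
\[ \PP(\ind\cH=q\,|\,\Sigma)\leq e^{CNp}\,\Pi_N(i). \]
By (\ref{holder}) and H\"older's inequality again,
\begin{equation}\label{index}
\E\big[|\det(1-\Xi)|;\ \ind\cH=q\,\big|\,\Sigma\big]\leq e^{CMp}\,\Pi_N(i).
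\end{equation}

\emph{The singular values.} The variables $x_a=r^2\sigma_a^2$ have density proportional to $\prod x_a^{(N-1)/2}e^{-x_a/2}\prod|x_a-x_b|$. For $l$ ordered variables and exponent $(v-1)/2$, the normalizing constant is
\[ I(l,v)=2^{l(l+v)/2}\pi^{-l/2}\prod_{a=1}^l\Gamma(\tfrac a2)\Gamma(\tfrac{a+v}2). \]
Bound $|x_b-x_a|$ by $x_b$ for $a\leq p<b$. With $l=k-1$ and $v=N+2$, this gives, for every $\epsilon>0$,
\[
\frac{\E[\prod_{a>p}x_a;\ x_p\leq\epsilon]}{\E\prod_ax_a}\leq\epsilon^{pM/2}\,\frac{I(l-p,v+2p)}{I(l,v)}.
\]
The last ratio equals
\[
\frac{\pi^{p/2}\,2^{-p(v+p)/2}}{\prod_{a=v+1}^{v+2p}\Gamma(a/2)}\ \prod_{a=1}^p\frac{\Gamma(\frac{l+v+a}2)}{\Gamma(\frac{l-p+a}2)}\ \leq\ \Big(\frac{Cn}{M^2}\Big)^{p(M+2)/2}.
\]
Indeed, each quotient in the product is at most $(2n)^{(M+2)/2}$, and the first denominator is at least $(cM)^{p(M+2)}$ by log-convexity. Taking $\epsilon=2M^2/(\La^2n)$, we obtain
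\begin{equation}\label{szarek}
\frac{(M^2/N)^p\ \E\big[\prod_{a>p}\sigma_a^2;\ \sigma_p\leq M/(\La\sqrt N)\big]}{\E\det\Sigma^2}\leq(C/\La)^{pM}.
\end{equation}

Combine (\ref{detD}), (\ref{index}) and (\ref{szarek}), and sum over $p\geq1$. This bounds $\nu_u^N(\cR^c)$ as claimed. Inequality (\ref{szarek}) also bounds the $\PP^*$-probability that (\ref{R1}) fails.
\end{proof}

\subsection{Elimination of $k-1$ equations}

We now solve $G=0$ for $z$. A single application of the implicit function theorem gives a radius which shrinks as $k$ grows. We therefore solve the equations by dyadic blocks, starting with the largest singular values. Each block is then independent of the manifold on which it has to be estimated. Set $\delta=\La^{-3}$.

\begin{Proposition}\label{chart}
Outside an event of $\PP^*$-probability at most $\La^{-cm}$, which does not involve $H$, there is an analytic map $\phi(x)=(x,O(|x|^2))$ on $\{|x|\leq\delta\}\subset\R^N$, with $G\circ\phi=0$ and $|\phi(x)|\leq2|x|$, such that $f=\mathsf P_1\circ\phi$ has the following properties. For $y=(x,z)$ with $|y|\leq\delta$,
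\begin{equation}\label{tube}
|y-\phi(x)|\leq|G(y)|,\qquad|\mathsf P_1(y)-f(x)|\leq C\La^2|y|\,|G(y)|.
\end{equation}
There is a cubic form $T$ such that, for $|x|\leq\delta/2$,
\begin{equation}\label{taylor}
\big|f(x)+u-\tfrac12\langle W_0x,x\rangle-\tfrac16T(x)\big|\leq\La^8\sqrt m\,|x|^4.
\end{equation}
\end{Proposition}

\begin{proof}
Condition on a matrix $\Sigma$ satisfying (\ref{R1}). For $l\geq1$, the $l$-th block consists of the indices $a\leq k-1$ with $N(2^{l-1}-1)<a\leq N(2^l-1)$. Write $G_l=\Sigma_lz_l+U_l$ for the corresponding equations, so that $\|\Sigma_l^{-1}\|\leq2^{1-l}\La/\sqrt N$. Set
\[ U_0=\mathsf P_1+u-\tfrac12\langle W_0x,x\rangle,\qquad U^l=(U_0,\dots,U_l),\qquad y^l=(x,z_1,\dots,z_l). \]
Let $B_l$ be the complex ball of radius $\delta_l=(2-2^{-l/4})\delta$ in the variables $y^l$.

By descending induction, we construct holomorphic $2$-Lipschitz maps $\phi_l:B_l\to\mathbb C^{n'}$ of the form $\phi_l(y^l)=(y^l,O(|y^l|^2))$. They are real on real points, solve $G_b=0$ for $b>l$, and depend only on the $U_b$ with $b>l$. For the last block, $\phi_l$ is the identity.

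Suppose that $\phi_l$ is constructed. It is independent of $U^l$. Each of the at most $2^lN$ components of $U^l\circ\phi_l$ has standard deviation at most $C\delta^2$ and is $C\delta$-Lipschitz in $L^2$. By Dudley's bound and Gaussian concentration,
\begin{equation}\label{sup}
\sup_{B_l}|U^l\circ\phi_l|\leq\La\delta^2\sqrt{2^lN}
\end{equation}
outside an event of probability $\exp(-c\La^22^lN)$. These probabilities are summable over $l\geq0$. For $l\geq1$, the inequalities of Cauchy and Schwarz give, on the ball of radius $(\delta_{l-1}+\delta_l)/2$,
\begin{equation}\label{deriv}
\|d(U^l\circ\phi_l)(y^l)\|\leq C\La\,2^{3l/4}\sqrt N\,|y^l|.
\end{equation}
So $-\Sigma_l^{-1}U_l\circ\phi_l$ has Lipschitz constant at most $C2^{-l/4}/\La$ there. For fixed $y^{l-1}\in B_{l-1}$, it is a contraction of the ball $|z_l|\leq(\delta_l-\delta_{l-1})/2$. Its fixed point $\zeta_l(y^{l-1})$ is holomorphic, vanishes to second order at the origin, and is $C2^{-l/4}/\La$-Lipschitz. Set $\phi_{l-1}(y^{l-1})=\phi_l(y^{l-1},\zeta_l(y^{l-1}))$. The Lipschitz constants stay below $\prod_l(1+C2^{-l/4}/\La)\leq2$.

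Take $\phi=\phi_0$. The function $U_0\circ\phi$ vanishes to third order, so (\ref{sup}) with $l=0$ gives (\ref{taylor}).

To prove (\ref{tube}), set $\epsilon_l=z_l-\zeta_l(y^{l-1})$ and $\theta=\max_l|\Sigma_l\epsilon_l|$. By (\ref{deriv}),
\[ \big|U^l(\phi_l(y^l))-U^l(\phi_{l-1}(y^{l-1}))\big|\leq C\La^2\,2^{-l/4}|y|\,\theta. \]
Sum over $l\geq b$ and use $G_b(\phi_{b-1}(y^{b-1}))=0$. This gives $|G_b(y)-\Sigma_b\epsilon_b|\leq\theta/2$ for every $b$, so $\theta\leq2|G(y)|$. Summing over all $l\geq1$ gives the second inequality of (\ref{tube}). The first one follows from $|y-\phi(x)|\leq2\sum_l|\epsilon_l|\leq C\La\theta/\sqrt N$.
\end{proof}

Let $G^{(2)}$ be the quadratic part of $G$. The form $T/6$ is the cubic part of $\mathsf P_1(x,0)$ minus $\langle Yx,G^{(2)}(x,0)\rangle$, and this defines $T$ on the whole probability space. Under $\PP^*$, conditionally on $(H,\Sigma,B)$, it is a centered Gaussian form with
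\begin{equation}\label{cov}
\E\,T(x)T(x')=6\langle x,x'\rangle^2\langle\cM x,x'\rangle,\qquad\cM=r^2+3Y^TY.
\end{equation}
The mean of $\cM$ given $\Sigma$ is the scalar $\mathsf a=r^2+3\tr\Sigma^{-2}$.

\begin{Lemma}\label{variance}
Outside an event of $\PP^*$-probability at most $\La^{-cm}$, we have $\|\cM\|\leq\La^4$ and $\mathsf a\geq c/\La$. Moreover, $\E^*\mathsf a=(1+o(1))(n+2k)/n$ and $\mathrm{Var}^*\mathsf a\leq C/m$.
\end{Lemma}

\begin{proof}
Under (\ref{sig}), $\E\|Y\|\leq2\La$, and Gaussian concentration gives the bound on $\cM$. Next, $r^{-2}\tr\Sigma^{-2}$ is the sum of the inverse squared distances from each row of the Gaussian $(k-1)\times(n'+2)$ matrix to the span of the other rows. Each squared distance is a chi-square variable with $N+3$ degrees of freedom. Its inverse has mean $1/(N+1)$ and relative standard deviation $O(m^{-1/2})$. Hence
\[ \E^*\mathsf a=r^2\Big(1+\frac{3(k-1)}{N+1}\Big)\sim\frac{m+3k}n=\frac{n+2k}n, \]
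and the triangle inequality in $L^2$ bounds the variance. By Jensen's inequality for the exponential, the average of the squared distances exceeds $\La N$ with probability at most $e^{-c\La N}$. Otherwise $\mathsf a\geq r^2(N+k-1)/(\La N)\geq c/\La$, by the inequality between harmonic and arithmetic means.
\end{proof}

We call the conditioned map \emph{regular} if $\cR$ holds, the conclusion of Proposition \ref{chart} holds, and $\|\cM\|\leq\La^4$. In this case $0\leq S\leq u\cM\leq\La^4u$.

\subsection{Construction of cycles}

Let $g,K>0$, let $\eta>0$ be small, and set $\omega=\La^6u$ and $\|x\|^2=|x|^2+\langle|H|x,x\rangle/g$. We also write $T$ for the symmetric trilinear form associated with $T$. In this paragraph, we assume that the map is regular, that $H$ has index $i$ and no eigenvalue in $[-g,0]$, and that
\begin{equation}\label{hyp}
|T(x,x',x'')|\leq K\|x\|\|x'\|\|x''\|,\qquad\La^8\sqrt m\leq K^2/g,\qquad g/K\leq\delta,\qquad\omega\leq g/2.
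\end{equation}

\begin{Lemma}\label{box}
Let $w\in V_+(H)$ be a unit vector, $\lambda=\langle Hw,w\rangle+\omega$ and $\tau=|T(w)|$. Assume that $\lambda\leq g$ and $\lambda K^2\leq\eta g\tau^2$. Then the origin has a descending cycle. It is inessential if $(1+C\sqrt\eta)\frac23\lambda^3/\tau^2<u$.
\end{Lemma}

\begin{proof}
We may assume that $T(w)=-\tau$. Set $b=\frac23\lambda^3/\tau^2$ and $\xi_*=4\lambda/\tau$, so that $\lambda\xi_*^2=24b$ and $\xi_*\leq4\sqrt\eta\,g/K$. On $[0,\xi_*]$, the polynomial $\lambda\xi^2/2-\tau\xi^3/6$ has maximum $b$, and its value at $\xi_*$ is $-4b$. For $v\in V_-(H)$, set $Q(v)=-\langle(H+\omega)v,v\rangle\geq g\|v\|^2/4$. Consider the $(i+1)$-dimensional cylinder
\[ \mathcal C=\{v+\xi w:\ Q(v)\leq4b,\ 0\leq\xi\leq\xi_*\}. \]
On $\mathcal C$ we have $\|v\|\leq\xi_*\sqrt{\lambda/g}\leq\xi_*$, and $\|w\|\leq\sqrt2$.

Let $f^+=f+\La^5u|x|^2$. Since $W_0\leq H$, (\ref{taylor}) and (\ref{hyp}) give
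\[ f^+(v+\xi w)\leq-u-\tfrac12Q(v)+\tfrac12\lambda\xi^2-\tfrac16\tau\xi^3+\text{error}, \]
where the error is at most $CK\xi_*^2\|v\|+CK^2\xi_*^4/g\leq C\sqrt\eta\,b$. On the face $\xi=0$, the error is at most $K\|v\|^3+K^2\|v\|^4/g\leq C\sqrt\eta\,Q(v)$. Therefore
\[ f^+\leq-u\ \text{ on }\partial\mathcal C,\qquad f^+\leq-u+(1+C\sqrt\eta)b\ \text{ on }\mathcal C. \]

Let $\gamma$ be the boundary of the $(q+1)$-cell $\{\phi(x)+(0,z):\ x\in\mathcal C,\ |z|\leq3u\}$. At a point $y$ of this cell, $|G(y)|\geq|z|$ by (\ref{tube}). In particular $|\mathsf F|>u$ when $|z|=3u$. When $x\in\partial\mathcal C$, we have $|f(x)|\geq u(1+\La^5|x|^2)$. Then (\ref{tube}) and $|y|\leq2|x|+|z|$ give
\begin{align*}
|\mathsf F(y)|^2&\geq(1-|y|^2)\big(u^2(1+\La^5|x|^2)^2-Cu\La^2|y||G(y)|+|G(y)|^2\big)\\
&\geq u^2+\La^5u^2|x|^2+|z|^2/4.
\end{align*}
So $h<h(0)$ on $\gamma\setminus\{0\}$. The tangent space of $\gamma$ at the origin is $V_-(H)\times\R^{k-1}$. The form $\cH$ is negative definite on it, since $H$ is the Schur complement of a negative definite block. Thus $\gamma$ is a descending cycle. If $(1+C\sqrt\eta)b<u$, then $f<0$ on $\mathcal C$, and the cell avoids $Z$.
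\end{proof}

We define the \emph{barrier}
\[ \ell(H,T)=\frac23\min_{w\in V_+(H),\,|w|=1}\frac{\langle Hw,w\rangle^3}{T(w)^2}. \]

\begin{Lemma}\label{barrier}
Assume moreover that $\mu_1\leq g/2$ and that
\begin{equation}\label{star}
\ell(H+\omega',T)\leq\tfrac23\,\eta\,gK^{-2}(\mu_1+\omega')^2\qquad\text{for all }0\leq\omega'\leq\omega.
\end{equation}
Write $\ell=\ell(H,T)$. The origin is inessential if $\ell\leq(1-C\sqrt\eta)u$, and essential if $\ell\geq(1+C\sqrt\eta)u$.

Let $V'$ be the sum of the eigenspaces of $H$ with eigenvalues in $(0,g]$. Restricting the minimum to $V'$ multiplies $\ell$ by at most $1+C\sqrt\eta$.
\end{Lemma}

\begin{proof}
Let $w$ be a minimizer for $H+\omega'$, and set $\lambda=\langle Hw,w\rangle+\omega'$ and $\tau=|T(w)|$. Since $\lambda\geq\mu_1+\omega'$, (\ref{star}) gives $\lambda K^2\leq\eta g\tau^2$. We also have $\lambda\leq g$. Otherwise $\tau\leq K(2\lambda/g)^{3/2}$, so the barrier is at least $g^3/(12K^2)$, which contradicts (\ref{star}).

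The barrier is a locally Lipschitz function of $\omega'$, with derivative $2\lambda^2/\tau^2\leq2\eta\delta^2$ almost everywhere. Hence $\ell(H+\omega,T)\leq\ell+2\eta u$. Lemma \ref{box}, applied to a minimizer for $H+\omega$, provides a descending cycle and proves the assertion on inessential points.

Suppose that $\ell\geq(1+C\sqrt\eta)u$. Then $u\leq\eta\delta^2\mu_1$ by (\ref{star}), so $S\leq\eta\mu_1$. Consider the ellipsoid of the vectors $x\in V_+(H)$ such that $\rho^2:=\langle Hx,x\rangle\leq6\ell$. On it, $|x|^2\leq4\eta g\mu_1/K^2$ and $|T(x)|\leq2\rho^3/\sqrt{6\ell}$. By (\ref{taylor}),
\[ f(x)+u\geq\rho^2\Big(\frac12-\frac\rho{3\sqrt{6\ell}}-C\eta\Big). \]
So $f>-u$ away from the origin, and $f>0$ on the boundary of the ellipsoid. The image under $\phi$ of the part of the ellipsoid where $f<0$ is the submanifold $\gamma^*$ required by Definition \ref{ess}.

Finally, take $\omega'=0$ and let $w'$ be the projection of $w$ onto $V'$. Then $\langle Hw',w'\rangle\leq\lambda$ and $\|w-w'\|^2\leq2\lambda/g$. Hence $|T(w)-T(w')|\leq CK\sqrt{\lambda/g}\leq C\sqrt\eta\,\tau$, which proves the last assertion.
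\end{proof}

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

The first assertion is Proposition \ref{limit}. For the second, we take $g,t,s$ as in (\ref{param}), and
\[ K=j^{0.55},\qquad\eta=j^{-0.1},\qquad u_0=j^{-0.1}m^{-3/2}. \]
For $u\leq u_0$, Section \ref{local} applies, the last three conditions of (\ref{hyp}) hold, and $\omega\leq t$. We write $x\approx x'$ when $x$ equals $(1+o(1))x'$ plus a negligible term.

\medskip
\emph{Step 1: the cubic form.} Work under $\PP^*$, conditionally on a typical $H$. We discard events of total probability at most $\La^{-cm}$, so that (\ref{sig}) and the bounds of Lemma \ref{variance} hold.

The unit ball of $\|\cdot\|$ lies in the Euclidean unit ball and has Gaussian width at most $(j\La^3)^{1/2}$. By (\ref{cov}) and the Sudakov--Fernique inequality, the norm of $T$ for $\|\cdot\|$ has mean at most $C\La^4\sqrt j$. By concentration, the first condition of (\ref{hyp}) fails with probability at most $\exp(-cj^{1.1}/\La^4)$.

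Let $V$ be spanned by orthonormal eigenvectors for $\mu_1,\dots,\mu_s$, and let $T_{abc}$ be the entries of $T$ in this basis. Recall that a centered Gaussian vector $\zeta$ whose covariance has norm at most $v$ satisfies
\[ \PP\big(|\zeta|^2\leq\E|\zeta|^2-x\big)\leq\exp\big(-x^2/(4v\,\E|\zeta|^2)\big). \]
Applied to $Y|_V$, this gives $\sum_{c\leq s}\cM_{cc}\geq s\mathsf a/2$ outside an event of probability $\exp(-csm/\La^3)$. By (\ref{cov}), the variance of $T_{abc}$ is at least a constant times $\cM_{cc}$, and the covariance of $T$ has norm at most $C\La^4$. Hence the inequalities
\begin{equation}\label{large}
\sum_{a,b,c\leq s}T_{abc}^2\geq cs^3/\La,\qquad\qquad\sum_{a\leq s}T_{11a}^2\geq cs/\La
\end{equation}
fail with probabilities at most $\exp(-cs^3/\La^5)$ and $\exp(-cs/\La^5)$ respectively.

\medskip
\emph{Step 2: the hyperplane term.} Let $N=m$ and $u=u_0$. By the first inequality of (\ref{large}) and polarization, some unit vector $w\in V$ satisfies $\tau^2=T(w)^2\geq cs/\La$. It also satisfies $\lambda=\langle Hw,w\rangle+\omega\leq2t$. Thus
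\[ \frac{\lambda K^2}{g\tau^2}\leq C\La j^{-0.2}\leq\eta,\qquad\frac{\lambda^3}{\tau^2}\leq C\La j^{-0.2}m^{-3/2}=o(u_0). \]
If the map is regular, the point is inessential by Lemma \ref{box}. Apart from non-typical $H$, the events excluded here have $\PP^*$-probability at most $\La^{-cm}+e^{-j^{1.05}}$. This remains negligible after multiplication by $e^{CD}$. By Propositions \ref{rmt} and \ref{palm}, the ratio $\nu^m_{u_0}(\text{not inessential})/e_{m+1}(i)$ is negligible.

\medskip
\emph{Step 3: the main term.} Let $N=m+1$. The second inequality of (\ref{large}), and polarization for the scalar product defined by $H+\omega'$ on $V_+(H)$, give
\[ \ell(H+\omega',T)\leq C\La\,(t/s)\,(\mu_1+\omega')^2\qquad(0\leq\omega'\leq\omega). \]
Now $t/s\sim j^{-0.4}m^{-1/2}$, whereas $\eta g/K^2=j^{-0.3}m^{-1/2}$. So outside a negligible event, (\ref{star}) holds and $\ell(H,T)=o(u_0)$. Lemma \ref{barrier} then applies. By Propositions \ref{rmt} and \ref{palm}, the two bounds (\ref{up}) and (\ref{down}) yield
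\begin{equation}\label{almost}
\frac{\beta_i(n,k)}{\alpha\,e_{m+1}(i)}\approx\int_0^{u_0}\PP^*(\ell(H,T)>u)\,du\approx\E^*\min(\ell(H,T),1).
\end{equation}

\medskip
\emph{Step 4: the dependence on $k$.} By Lemma \ref{barrier}, we may compute the barrier in (\ref{almost}) on $V'$. Outside a negligible event, $\dim V'\leq m^{0.96}$ by Proposition \ref{rmt}. The space $V'$ is independent of $(\Sigma,B)$. For a fixed unit vector $x$, (\ref{sig}) and Bernstein's inequality show that $|\langle\cM x,x\rangle-\mathsf a|>m^{-0.01}$ has probability at most $2\exp(-cm^{0.98}/\La^4)$. A net of the unit sphere of $V'$ then shows that, outside a negligible event, the quadratic form $\cM$ equals $(1+o(1))\mathsf a$ uniformly on this sphere.

Let $T_0=\sqrt6\,\mathcal K$ be independent of everything else. The truncated barrier is a decreasing function of a seminorm of $T$, and the covariance (\ref{cov}) is increasing in $\cM$. By Anderson's inequality, we may therefore replace $T$ by $\sqrt{\mathsf a}\,T_0$ on $V'$. The estimates of Steps 1 and 3 and the last assertion of Lemma \ref{barrier} apply to $T_0$, which corresponds to $\cM=1$. So we may return from $V'$ to $V_+(H)$, and
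\[ \E^*\min(\ell(H,T),1)\approx\E^*\min\big(\ell(H,T_0)/\mathsf a,1\big). \]

We now bound the moments of $\ell(H,T_0)$. Restrict $T_0$ to the eigenvectors of $\mu_1,\mu_2,\mu_3$. A ternary cubic has ten coefficients, so its norm has a finite moment of order $-4$. Proposition \ref{rmt} and Lemma \ref{global} then give
\begin{equation}\label{mom}
\big(\E\,\ell(H,T_0)^2\big)^{1/2}\leq C(\E\mu_3^6)^{1/2}\leq C\La^{21}j^{-3}m^{-3/2}.
\end{equation}
In the other direction, $\frac23\ell(H,T_0)^{-1}\leq\sum(T_0)_{abc}^2/(\mu_a\mu_b\mu_c)$, where the sum runs over all positive eigenvalues. Jensen's inequality and Lemma \ref{global} give
\begin{equation}\label{jensen}
\E\,\ell(H,T_0)\geq c\,(\E\tr|H|^{-1})^{-3}\geq c\,m^{-9/2}.
\end{equation}

Outside a negligible event, $\ell(H,T_0)\leq u_0$ and $\mathsf a\geq c/\La$. So (\ref{mom}) lets us remove the truncation, and (\ref{jensen}) lets us absorb the negligible terms. By Lemma \ref{variance} and Chebyshev's inequality, $\E^*[1/\mathsf a;\ \mathsf a\geq c/\La]\sim n/(n+2k)$. We conclude that
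\[ \beta_i(n,k)\sim\frac n{n+2k}\ \alpha\,e_{m+1}(i)\ \E\,\ell(H,T_0). \]
Finally, substituting $H=\sqrt2A$ and $T_0=\sqrt6\,\mathcal K$,
\[ e_{m+1}(i)\,\E\,\ell(H,T_0)=2^{(m+1)/2}\cdot\frac23\cdot\frac{2^{3/2}}6\,f_\R(i,m+1-i)=2^{m/2}\,\frac49\,f_\R(i,m+1-i). \]
This is the announced formula. \qed

\subsection{Proof of Corollary \ref{coro}}

The two inequalities are (\ref{jensen}) and (\ref{mom}). With Theorem \ref{main}, they give $\beta_i/\bar\beta_i\leq Ce_{m+1}(i)/e_m(i)$, which is negligible by Proposition \ref{rmt}. The last assertion is the quotient of the formulas of Theorem \ref{main} for $(n,k)$ and $(m+1,1)$. \qed

\subsection{Proof of Theorem \ref{lower}}

We apply Section \ref{local} with $N=m+1$, $g=m^{-3}$, $K=m$, $\eta=1/m$ and $u\leq u_0=m^{-24}$.

Let $\mathcal E'$ be the set of matrices $W$ of size $m$ and index $i$ with $\tr|W|^{-1}\leq m^2$ and $\|W\|\leq\La\sqrt m$. By Lemma \ref{global}, $\PP_{m,i}(\mathcal E')\geq1/2$. Let $\mathcal E$ be the set of matrices $H$ whose spectrum consists of that of an element of $\mathcal E'$, together with one eigenvalue $\mu_1\in[m^{-7},2m^{-7}]$. The formula for the density of the eigenvalues and the Cauchy--Schwarz inequality give
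\[
e_{m+1}(i)\,\PP_{m+1,i}(\mathcal E)\geq\frac{c\,m^{-14}}{c_m}\,\E[\det W_m^2;\ \mathcal E']\geq\frac{c\,m^{-14}\,e_m(i)^2}{c_m\,\PP(\ind W_m=i)}.
\]

Fix $H\in\mathcal E$ and let $w$ be a unit eigenvector for $\mu_1$. With conditional $\PP^*$-probability $1-o(1)$, the map is regular, the Euclidean operator norm of $T$ is at most $m$, and $|T(w)|\geq1/\La$. Indeed, as in Step 1 above, this norm is $O(\La^2\sqrt m)$, and $T(w)$ has conditional variance $6\langle\cM w,w\rangle\geq c/\La$, both with probability $1-o(1)$.

On this event (\ref{hyp}) holds. So does (\ref{star}), since $\ell(H+\omega',T)\leq\frac23\La^2(\mu_1+\omega')^3$. Moreover $\ell(H,T)\geq\frac23m^{-23}\geq2u$, so the point is essential by Lemma \ref{barrier}. By (\ref{down}) and Proposition \ref{palm},
\[ \beta_i(n,k)\geq c\,m^{-38}\ \alpha\,e_m(i)\ \frac{e_m(i)}{c_m\,\PP(\ind W_m=i)}. \]
Since $\alpha\,e_m(i)=\bar\beta_i(n,k)$, this is the first assertion. The second one follows by summing over $i$, using the Cauchy--Schwarz inequality and the asymptotic $\sum_ie_\R(i,m-i)\sim\frac{2\sqrt2}\pi\Gamma(\frac{m+2}2)$ of \cite{GWup}. \qed

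\end{document}
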